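\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Optimal Approximation of Biased Boolean Functions of Small Total Influence by DNF's}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a Boolean function on the discrete cube with expectation $\mu$ and total influence at most $2\mu(\log_2(1/\mu)+M)$. Keller and Lifshitz proved that $f$ can be $\eps\mu$-approximated by a DNF of size $2^{2^{O(M/\eps)}}$, and that this is tight apart from the constant in the double exponent. We determine the constant. As $M/\eps\to\infty$, the size needed in the worst case is
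\[
2^{\exp\left((M/\eps-\log_2(1/\eps))_+\,+\,o(M/\eps)\right)},
\]
uniformly in $\eps\le 1/2$. We also show that $f$ can be $\eps\mu$-approximated by a function of $\log(1/\mu)\cdot 2^{O(M/\eps)}$ coordinates. This proves the Junta conjecture of Keller and Lifshitz, up to a constant in the exponent which we show to be unavoidable.
\end{abstract}

\section{Introduction}

\subsection{Background}

For a Boolean function $f$ on the $n$-dimensional cube, the \emph{influence} $I_i(f)$ is the probability that changing the $i$'th coordinate of a uniformly random input changes the output. The \emph{total influence} is $I(f)=\sum_iI_i(f)$. We write $\mu=\mu(f)=\E[f]$, and $\log$ stands for $\log_2$. We say that $g$ \emph{$\delta$-approximates} $f$ if $\Pr[f\ne g]\le\delta$.

The edge isoperimetric inequality states that $I(f)\ge2\mu\log(1/\mu)$, with equality for sub-cubes. It is therefore natural to ask for the structure of functions that satisfy
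\begin{equation}\label{Eq:Hyp}
I(f)\le2\mu\left(\log(1/\mu)+M\right).
\end{equation}
When $\mu$ is bounded away from $0$, Friedgut's Junta theorem~\cite{Friedgut} shows that $f$ is close to a function of few coordinates. When $M$ is small, we have the following stability theorem (see~\cite{EKL} for a version relative to the exact extremal sets).

\begin{thm}[Ellis~\cite{Ellis}]\label{Thm:Ellis}
There is an absolute constant $c>0$ such that if $f$ satisfies~\eqref{Eq:Hyp} with $M\le c$, then $f$ can be $3M\mu$-approximated by a sub-cube.
\end{thm}

\subsection{The structure of low-influence biased functions}

Following questions of Kahn and Kalai~\cite{KK}, the case of arbitrary $M$ and $\mu$ was treated by Keller and Lifshitz~\cite{KL} and, independently, by Keevash and Long~\cite{KeevashLong}. Both papers approximate $f$ by a DNF, that is, by a union of sub-cubes. The \emph{size} of a DNF is the number of sub-cubes, and its \emph{width} is their largest co-dimension. Let $s(M,\eps)$ be the least $s$ such that every $f$ satisfying~\eqref{Eq:Hyp}, in any dimension and with any $\mu>0$, can be $\eps\mu$-approximated by a DNF of size at most $s$.

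\begin{thm}[Keller and Lifshitz]\label{Thm:KL}
We have $s(M,\eps)\le2^{2^{O(M/\eps)}}$. The width of the DNF can be taken to be $\log(1/\mu)+2^{O(M/\eps)}$.
\end{thm}

The bound in~\cite{KeevashLong} has $(M/\eps)^2$ in place of $M/\eps$. An example in~\cite{KL} shows that only the constant in the double exponent of Theorem~\ref{Thm:KL} can be improved, as far as the dependence on $M$ is concerned. Keller and Lifshitz also conjectured~\cite[Conjecture~6.1]{KL} that $f$ can be $\eps\mu$-approximated by a function of $O(\log(1/\mu)\,2^{M/\eps})$ coordinates. Recent work on DNF approximation~\cite{LM,FM} settles a conjecture of Friedgut on monotone functions under biased measures. That is a different direction, and we consider only the uniform measure.

\subsection{Our results}

Throughout, $\gamma=1/200$ and $x_+=\max\{x,0\}$, and all implied constants are absolute. Our main theorem determines the double exponent asymptotically, in terms of both parameters.

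\begin{thm}\label{Thm:Main}
Let $0<\eps\le1/2$ and $K=M/\eps\ge1$. Then
\[
\ln\log\big(2s(M,\eps)\big)=\big(K-\log(1/\eps)\big)_++O(K^{1-\gamma}).
\]
In particular, for each fixed $\eps$ we have $s(M,\eps)=2^{e^{(1+o(1))M/\eps}}$ as $M\to\infty$.
\end{thm}

The upper bound is derived from a statement on decision trees, which also gives the width in Theorem~\ref{Thm:KL} with the same constant.

\begin{thm}\label{Thm:Tree}
For every $K\ge1$ there is $R=\exp(K+O(K^{1-\gamma}))$ with the following property. Any $f\not\equiv0$ satisfying~\eqref{Eq:Hyp} can be $(M\mu/K)$-approximated by a decision tree of depth at most $\log(1/\mu)+R$ with at most $2^R$ accepting leaves.
\end{thm}

We also obtain the conjectured approximation by a Junta.

\begin{thm}\label{Thm:Junta}
Let $M>0$ and $0<\eps\le1$. Any $f\not\equiv0$ satisfying~\eqref{Eq:Hyp} can be $\eps\mu$-approximated by a function of at most $21\,e^{9M/\eps}\log(1/\mu)$ coordinates.
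\end{thm}

For constant $M$ and $\eps$ this is $O(\log(1/\mu))$, which is needed even for a sub-cube. Friedgut's theorem gives only $(1/\mu)^{O(1/\eps)}$ in this range.

\medskip\noindent\textbf{Sharpness of the results.} The lower bound in Theorem~\ref{Thm:Main} is attained by functions of arbitrarily small measure, as well as by functions with $\mu\ge1/2$. A function of $j$ coordinates is a DNF of size at most $2^j$. Hence the factor $e^{9M/\eps}$ in Theorem~\ref{Thm:Junta} cannot be lowered below $e^{(1-o(1))M/\eps}$. So the conjecture of~\cite{KL} is true with $2^{O(M/\eps)}$, and false if $2^{M/\eps}$ is read literally.

\medskip\noindent\textbf{Our techniques.} As in~\cite{KL,KeevashLong}, we repeatedly split the cube along an influential coordinate. To lose nothing in the exponent, we stop according to a fixed threshold and then prune the tree by an entropy estimate. We also need the KKL theorem~\cite{KKL} with its asymptotically correct constant. The bound of Falik and Samorodnitsky~\cite{FS} (see also Rossignol~\cite{Rossignol}) is weaker by a factor of $2$ for balanced functions, so we prove the required form here, by a variational argument. It is carried over to small measures by the shifting argument of~\cite{KL}. The proof of Theorem~\ref{Thm:Junta} adapts the martingale method of~\cite{FS,Rossignol} so that the term $\mu\log(1/\mu)$ cancels exactly.

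\medskip\noindent\textbf{Organization of the paper.} Section~\ref{sec:Prelim} contains notation and an overview, and Section~\ref{sec:Lemmas} contains the lemmas on influential coordinates. The upper bounds are proved in Section~\ref{sec:Proof} and the lower bound in Section~\ref{sec:Example}. Section~\ref{sec:Open} lists what remains open.

\section{Notations and Proof Overview}\label{sec:Prelim}

\subsection{Notations}

We work on $\{-1,1\}^n$, and Boolean functions take values in $\{0,1\}$. For a real function $g$, let $g_{i\to\pm}$ be its restrictions to $x_i=\pm1$. A restriction is regarded as a function on the whole cube that does not depend on the fixed coordinates. Put
\[
E_ig=\tfrac12(g_{i\to+}+g_{i\to-}),\quad D_ig=\tfrac12(g_{i\to+}-g_{i\to-}),\quad b_i(g)=\E|D_ig|,\quad \partial g=\sum_ib_i(g).
\]
Note that $|D_ig|\le E_i|g|$. For Boolean $f$ we have $b_i(f)=I_i(f)/2$, and we define the \emph{excess}
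\[
\ex(f)=\partial f-\mu\log(1/\mu)\ge0.
\]
Thus~\eqref{Eq:Hyp} says that $\ex(f)\le M\mu$. Sets are identified with their indicators.

Let $\phi(m)=\frac12\big((1+m)\log(1+m)+(1-m)\log(1-m)\big)$ for $|m|\le1$. The power series of $\phi$ shows that $\phi(m)\le m^2$. Given a Boolean $h\not\equiv0$ and a coordinate $i$, write $\mu(h_{i\to\pm})=(1\pm m)\mu(h)$ and $b_i(h)=y\mu(h)$. Then $|m|\le y\le1$, and
\begin{equation}\label{Eq:Split}
\ex(h)=\tfrac12\big(\ex(h_{i\to+})+\ex(h_{i\to-})\big)+\Delta_i(h),\qquad \Delta_i(h):=\mu(h)\big(y-\phi(m)\big).
\end{equation}
We set $\Delta_i(0)=0$. Since $\phi(m)\le m^2\le y^2$,
\begin{equation}\label{Eq:Delta}
\Delta_i(h)\ge\mu(h)\cdot\max\Big\{y(1-y),\ |m|(1-|m|),\ \tfrac y2\big(1-\phi(m)\big)\Big\}.
\end{equation}

We shall use Talagrand's inequality~\cite{Talagrand}: for every real function $g$ on the cube,
\begin{equation}\label{Eq:Tal}
\Var(g)\le C\sum_i\frac{\|D_ig\|_2^2}{1+\ln(\|D_ig\|_2/\|D_ig\|_1)},
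\end{equation}
where $C$ is an absolute constant.

\subsection{Proof overview}

By~\eqref{Eq:Split}, the excess of $f$ is shared between the internal nodes and the leaves of any decision tree. We query a coordinate whenever $b_i(h)>2^{-L}\mu(h)$, where $h$ is the current restriction. The share of the internal nodes then bounds the entropy of the tree, so that about $2^{2^L}$ leaves suffice. The share of the leaves bounds the error, by the following lemma.

\begin{lem}\label{Lem:Central}
Let $L\ge1$, and let $h$ be a Boolean function with $b_i(h)\le2^{-L}\mu(h)$ for all $i$. Then
\[
\ex(h)\ge\big(L\ln2-O(L^{1-\gamma})\big)\min\{\mu(h),1-\mu(h)\}.
\]
\end{lem}

The choice $L\approx K/\ln2$ gives $2^L\approx e^K$, which explains the base $e$. The term $\log(1/\eps)$ is the price that $f$ pays for differing from a single sub-cube on an $\eps$ fraction of its measure.

\section{The Central Lemmas}\label{sec:Lemmas}

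\subsection{Functions all of whose influences are small}

\begin{prop}\label{Prop:Dense}
Let $L\ge1$, and let $f$ be a Boolean function with $b_i(f)\le2^{-L}$ for all $i$. Then
\[
\partial f\ge\big(L\ln2-O(L^{1-\gamma})\big)\min\{\mu(f),1-\mu(f)\}.
\]
\end{prop}

We pass to real-valued functions and consider a minimizer of a functional that penalizes large influences. Restricting a single coordinate cannot improve the minimizer, and this forces it to contain a group of coordinates resembling a tribe. Querying the whole group then gives a contradiction.

We may assume that $L$ is larger than any given constant. Set
\[
\lambda=L^{\gamma},\qquad\Gamma=\lambda L,\qquad\kappa=\frac{1+10/\lambda}{L},\qquad\beta=\frac{\lambda^8}{L^2},\qquad\eta=2^{-L/\lambda}.
\]

\medskip\noindent\textbf{The profile.} Define $\psi$ on $[0,1]$ by $\psi(0)=0$, $\psi(1-p)=\psi(p)$, and
\[
\psi'(p)=\min\{1+\ln(1-p),\ \lambda(1-2p)\}\qquad(0\le p\le1/2).
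\]
Then $\psi$ is concave, $\psi'$ is $2\lambda$-Lipschitz, and $\psi(1/2)\ge\frac12\ln2-\frac1{2\lambda}$. Hence
\begin{equation}\label{Eq:Psi1}
(\ln2-1/\lambda)\min\{p,1-p\}\le\psi(p)\le\min\{p,1-p\}.
\end{equation}
Moreover, for all $p,p'\in[0,1]$,
\begin{equation}\label{Eq:Psi2}
\psi(p)+\psi'(p)(p'-p)-\psi(p')\le\min\{|p'-p|,\ \lambda(p'-p)^2\}.
\end{equation}
The second bound follows from the Lipschitz property. For the first, we may assume $p\le1/2$ by symmetry, and $p'\in\{0,1\}$ by convexity in $p'$. For $p'=0$, the left side is at most $\psi(p)\le p$. For $p'=1$, it is at most $(1-p)\ln\frac1{1-p}+(1-p)(1+\ln(1-p))=1-p$.

\medskip\noindent\textbf{The functional.} Let $\G$ be the set of functions $g:\{-1,1\}^n\to[0,1]$ such that $\sum_i(D_ig(x))^2\le\Gamma$ for every $x$. It is compact, convex, and closed under restrictions. Put
\[
q_i(g)=\E(D_ig)^2,\qquad a_i(g)=\E(D_ig)^4.
\]
We have $a_i\le q_i\le b_i$, and $q_i^3\le b_i^2a_i$ by H\"older's inequality. If $|u|,|v|\le1/2$, then $|u^4-v^4|\le|u-v|(u^2+v^2)$. As $(D_jg)^2$ does not depend on $x_j$, it follows that
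\[
|a_j(h)-a_j(g)|\le\E\big[|h-g|\big((D_jh)^2+(D_jg)^2\big)\big].
\]
So for $g,h\in\G$,
\begin{equation}\label{Eq:Lip}
\max_j|a_j(h)-a_j(g)|\le\|h-g\|_1,\qquad\sum_j|a_j(h)-a_j(g)|\le2\Gamma\|h-g\|_1.
\end{equation}
Define
\begin{align*}
\theta(a)&=\beta a\min\{\ln(1+2^La),\ L/\lambda\}+a^2/\eta,\\
\F(g)&=\kappa\,\partial g+\sum_i\theta(a_i(g))+\E\psi(g)-\psi(\E g).
\end{align*}

\begin{lem}\label{Lem:Var}
We have $\F(g)\ge0$ for all $g\in\G$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{Prop:Dense}, assuming Lemma~\ref{Lem:Var}]
Let $t=1-1/\Gamma$ and $g(x)=\E f(z)$, where the $z_i$ are independent signs with means $tx_i$. Then $D_ig(x)=\frac{t}{1-t^2}\E[f(z)(z_i-tx_i)]$. By Bessel's inequality, $\sum_i(D_ig(x))^2\le1/(1-t^2)\le\Gamma$, so $g\in\G$.

We have $a_i(g)\le b_i(g)\le b_i(f)\le2^{-L}$, and hence $\theta(a_i(g))\le\beta b_i(f)$. Also,
\[
\E\psi(g)\le\|g-f\|_1=\Pr[f(x)\ne f(z)]\le\partial f/\Gamma,
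\]
as one sees by passing from $x$ to $z$ one coordinate at a time. Lemma~\ref{Lem:Var} now gives $\psi(\mu(f))\le(\kappa+\beta+1/\Gamma)\,\partial f$, and we conclude by~\eqref{Eq:Psi1}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Var}]
Let $g$ minimize $\F$ on $\G$, and suppose that $\F(g)<0$. Discarding irrelevant coordinates, we may assume that $g$ depends on all coordinates. In this proof, $a_i,q_i,b_i$ without an argument refer to $g$, and $\mu=\E g$. Call $i$ \emph{light} if $\ln(1+2^La_i)<L/\lambda$. A light $i$ satisfies $a_i\le2^{-L}\eta^{-2}$.

\medskip\noindent\emph{Step 1: There is a light coordinate.}
By convexity, passing from $g$ to $E_ig$ increases no $a_j$ or $b_j$. Using~\eqref{Eq:Psi2}, we get $\F(E_ig)\le\F(g)-\kappa b_i+\lambda q_i$. Minimality therefore gives, for every $i$,
\begin{equation}\label{Eq:Flat}
q_i\ge b_i/\Gamma,\qquad\text{and so}\qquad b_i\le\Gamma^3a_i\le L^4a_i.
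\end{equation}
Suppose that no coordinate is light, so that $\theta(a_i)=\lambda^7a_i/L+a_i^2/\eta$ for all $i$. By~\eqref{Eq:Psi2} and~\eqref{Eq:Tal},
\[
\psi(\mu)-\E\psi(g)\le\lambda\Var(g)\le\sum_i\frac{C\lambda q_i}{1+\ln(\sqrt{q_i}/b_i)}.
\]
If $a_i>\sqrt\eta$, the $i$'th term is at most $C\lambda L^4a_i\le a_i^2/\eta$. If $a_i\le\sqrt\eta$, then $q_i/b_i^2\ge L^{-6}\eta^{-1/2}$ by~\eqref{Eq:Flat}, so the denominator is at least $L/(10\lambda)$. The term is then at most
\[
\frac{10C\lambda^2\,b_i^{2/3}a_i^{1/3}}{L}\le\frac{b_i+\lambda^7a_i}{L}.
\]
In both cases the term is at most $\kappa b_i+\theta(a_i)$. This gives $\F(g)\ge0$, a contradiction.

\medskip\noindent\emph{Step 2: Two consequences of minimality.}
Let $\theta_j(a)=\beta a\ln(1+2^La)+a^2/\eta$ if $j$ is light, and $\theta_j(a)=\beta aL/\lambda+a^2/\eta$ otherwise. Then $\theta_j$ is smooth and increasing, and $\theta\le\theta_j$ with equality at $a_j$. Define
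\[
\Lambda(h)=\kappa\,\partial h+\sum_j\theta_j'(a_j)\,a_j(h)+\E\psi(h)-\psi'(\mu)\,\E h.
\]
For any $h\in\G$ and any coordinate $l$,
\begin{equation}\label{Eq:Gain}
\tfrac12\big(\Lambda(h_{l\to+})+\Lambda(h_{l\to-})\big)\le\Lambda(h)-\kappa b_l(h).
\end{equation}
Put $\rho(a',a)=a'\ln(a'/a)-a'+a$. We claim that every $h\in\G$ satisfies the following two inequalities, where $d=\|h-g\|_1$:
\begin{align}
\Lambda(g)-\Lambda(h)&\le d,\label{Eq:Far}\\
\Lambda(g)-\Lambda(h)&\le2\beta\sum_{j\text{ light}}\rho(a_j(h),a_j)+3\Gamma d^2/\eta.\label{Eq:Near}
\end{align}
For~\eqref{Eq:Far}, compare $g$ with $(1-u)g+uh$ and let $u\downarrow0$. Since $\partial$ and the $a_j$ are convex functionals, we obtain
\[
0\le\kappa(\partial h-\partial g)+\sum_j\theta_j'(a_j)(a_j(h)-a_j)+\E[\psi'(g)(h-g)]-\psi'(\mu)(\E h-\mu).
\]
By~\eqref{Eq:Psi2}, $\E[\psi'(g)(h-g)]\le\E\psi(h)-\E\psi(g)+d$, which proves~\eqref{Eq:Far}.

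For~\eqref{Eq:Near}, expand $\F(h)\ge\F(g)$ to first order around $a_j$ and $\mu$. The second derivative of $a\ln(1+2^La)$ is at most $2/a$, so these terms leave a remainder of at most $2\beta\sum_{j\text{ light}}\rho(a_j(h),a_j)$. The other remainders total at most $\sum_j(a_j(h)-a_j)^2/\eta+\lambda d^2\le3\Gamma d^2/\eta$, by~\eqref{Eq:Psi2} and~\eqref{Eq:Lip}.

We shall use the elementary bounds
\[
\rho(a',a)\le(a'-a)^2/a,\qquad\rho(a',a)\le|a'-a|\max\{1,\ln(a'/a)\}.
\]

\medskip\noindent\emph{Step 3: Finding a group of correlated coordinates.}
Let $m_{ij}=\E[x_i(D_jg)^4]/a_j\in[-1,1]$. Then $m_{jj}=0$, and $a_j(g_{i\to\pm})=(1\pm m_{ij})a_j$ for $j\ne i$. Applying~\eqref{Eq:Lip} to $g_{i\to+}$ and $g_{i\to-}$ gives
\begin{equation}\label{Eq:m1}
a_j|m_{ij}|\le b_i,\qquad\sum_ja_j|m_{ij}|\le2\Gamma b_i.
\end{equation}
With $v=D_jg$, we have $a_jm_{ij}=2\E[(v_{i\to+}^2+v_{i\to-}^2)\,E_iv\,D_iv]$. So by Cauchy--Schwarz,
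\[
a_jm_{ij}^2\le16\,\E\big[(D_jE_ig)^2(D_iD_jg)^2\big].
\]
To sum over $j$, use $(D_iD_jg)^2\le E_j[(D_ig)^2]$ and $\sum_j(D_jE_ig)^2\le\Gamma$. To sum over $i$, use $(D_jE_ig)^2\le E_i[(D_jg)^2]$ and $\sum_i(D_iD_jg)^2\le\Gamma$. This yields
\begin{equation}\label{Eq:m2}
\sum_ja_jm_{ij}^2\le16\Gamma q_i,\qquad a_j\sum_im_{ij}^2\le16\Gamma q_j.
\end{equation}

Let $i$ be light. Both functions $g_{i\to\pm}$ are at distance $b_i$ from $g$, and $b_i\le L^42^{-L}\eta^{-2}$. By~\eqref{Eq:Gain} and~\eqref{Eq:Near},
\[
\kappa b_i\le2\beta\Big(a_i+\sum_{j\text{ light}}a_jm_{ij}^2\Big)+3\Gamma b_i^2/\eta,
\]
and therefore
\begin{equation}\label{Eq:m3}
\sum_{j\text{ light}}a_jm_{ij}^2\ge\frac{Lb_i}{4\lambda^8}.
\end{equation}
Together with~\eqref{Eq:m2}, this gives $q_i\ge b_i/(64\lambda^9)$. Hence $b_i\le\lambda^{28}a_i$ for every light $i$.

Put $\alpha=\lambda^{-10}$. By~\eqref{Eq:m1}, the terms with $|m_{ij}|<\alpha$ contribute at most $2Lb_i/\lambda^9$ to~\eqref{Eq:m3}. The other terms thus contribute at least $La_i/\lambda^9$. Divide by $a_i$ and average over the light coordinates $i$. We find a light $j$, fixed from now on, such that
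\[
\sum_{i\text{ light},\ |m_{ij}|\ge\alpha}m_{ij}^2\,\frac{a_j}{a_i}\ge\frac{L}{\lambda^9}.
\]
By~\eqref{Eq:m2}, $\sum_im_{ij}^2\le16\lambda^{29}L$. So the terms with $a_i>\lambda^{39}a_j$ contribute at most $16L/\lambda^{10}$. By~\eqref{Eq:m1}, each term is at most $b_i/a_i\le\lambda^{28}$. After reversing some coordinates, we obtain a set $U$ of light coordinates, not containing $j$, with
\begin{equation}\label{Eq:U}
|U|\ge L/\lambda^{38},\qquad m_{ij}\ge\alpha\quad\text{and}\quad b_i\le\lambda^{67}a_j\quad\text{for all }i\in U.
\end{equation}

\medskip\noindent\emph{Step 4: Querying the group.}
Let $r=\lceil\lambda^{21}\rceil$ and $\xi=\exp(-r\alpha^2/32)\le e^{-\lambda/32}$. For an $r$-subset $W$ of $U$, let $Z$ be the event $\frac1r\sum_{i\in W}x_i\ge\alpha/4$. Then $\Pr[Z]\le\xi$.

Write $\sigma(x)=\frac1{|U|}\sum_{i\in U}x_i$. Fix $x$ and choose $W$ at random. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, $Z$ has probability at least $1-\xi$ if $\sigma(x)\ge\alpha/2$, and at most $\xi$ if $\sigma(x)\le0$. So in all cases $\E_W[1_Z\sigma(x)]\ge\sigma(x)-\alpha/2-\xi$. As $\E[\sigma(D_jg)^4]\ge\alpha a_j$, we can fix $W$ with
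\[
\E[1_Z\,\sigma\,(D_jg)^4]\ge(\alpha/2-\xi)a_j.
\]
For $i\in U\setminus W$, the event $Z$ depends on neither $x_i$ nor $x_j$. Hence
\[
\E[1_Zx_i(D_jg)^4]=\E\big[1_ZD_i\big((D_jg)^4\big)\big]\le\E[1_Z|D_iD_jg|]\le\E[1_Z|D_ig|].
\]
The coordinates of $W$ contribute at most $ra_j$ to $\sum_{i\in U}\E[1_Zx_i(D_jg)^4]$, so
\begin{equation}\label{Eq:Z}
\sum_{i\in U\setminus W}\E[1_Z|D_ig|]\ge\alpha|U|a_j/3.
\end{equation}

Run the following decision tree on a random input, and let $h$ denote the current restriction of $g$. In the first phase, query all of $W$. In the second phase, as long as some coordinate $l$ has $b_l(h)>L^2b_l$, query such an $l$. Let $X$ be the expected sum, over all queries made, of the value $b_l(h)$ just before the query. Let $h^*$ be the final restriction. By~\eqref{Eq:Gain},
\begin{equation}\label{Eq:Total}
\kappa X\le\E[\Lambda(g)-\Lambda(h^*)].
\end{equation}

Each $b_i(h)$ is a martingale until $i$ is queried, and $b_i(h^*)\le L^2b_i$. By optional stopping, for $i\in U\setminus W$ the quantity $\E[1_Z|D_ig|]$ is at most the contribution of $i$ to $X$, plus $\xi L^2b_i$. So~\eqref{Eq:U} and~\eqref{Eq:Z} give
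\begin{equation}\label{Eq:X}
X\ge\alpha|U|a_j/4\ge La_j/\lambda^{49}>0.
\end{equation}

\medskip\noindent\emph{Step 5: The contradiction.}
We follow the distance $d=\|h-g\|_1$ along the tree, in the spirit of the hybrid argument of~\cite{OSSS}. When $l$ is queried, the two possible new values $d_+,d_-$ satisfy
\begin{equation}\label{Eq:Step}
\tfrac12|d_+-d_-|\le b_l(h),\qquad\tfrac12(d_++d_-)\le d+b_l.
\end{equation}
The first bound is the triangle inequality. For the second, let $x'$ be $x$ with its $l$'th coordinate resampled. Then $\frac12(d_++d_-)=\E|h(x')-g(x)|\le d+\E|g(x')-g(x)|=d+b_l$.

Let $d^*=\|h^*-g\|_1$. By~\eqref{Eq:Step}, \eqref{Eq:U} and~\eqref{Eq:X}, and since $L=\lambda^{200}$,
\begin{equation}\label{Eq:Mean}
\E d^*\le\sum_{l\in W}b_l+X/L^2\le r\lambda^{67}a_j+X/L^2\le X/\lambda^{60}.
\end{equation}

At the end of the first phase, every outcome has $d\le2^r\sum_{l\in W}b_l\le d_0$, where $d_0=2^{-L}\eta^{-3}$. Let $\Phi(d)=\int_0^d(\log(u/d_0))_+\,du$. Then $\Phi$ vanishes on $[0,d_0]$, we have $0\le\Phi'\le L$ on $[0,1]$, and $d\log d-\Phi(d)$ is convex. For a query in the second phase, write $d_\pm=(1\pm m)\bar d$. By~\eqref{Eq:Step} and $\phi(m)\le|m|$,
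\[
\tfrac12\big(\Phi(d_+)+\Phi(d_-)\big)\le\Phi(\bar d)+\bar d\,\phi(m)\le\Phi(d)+Lb_l+b_l(h)\le\Phi(d)+(1+1/L)b_l(h).
\]
Hence $\E\Phi(d^*)\le(1+1/L)X$. For $d\ge\eta^2$ we have $\Phi(d)\ge d(L-5L/\lambda-2)$, and so
\begin{equation}\label{Eq:Big}
\E\big[d^*1_{\{d^*\ge\eta^2\}}\big]\le\frac{1+6/\lambda}{L}\,X.
\end{equation}

On leaves with $d^*\ge\eta^2$ we apply~\eqref{Eq:Far}. On the other leaves we apply~\eqref{Eq:Near}. For every $l$ we have $a_l(h^*)\le L^2b_l\le L^6a_l$, so on those leaves~\eqref{Eq:Lip} gives
\[
\Lambda(g)-\Lambda(h^*)\le2\beta\cdot6\ln L\cdot2\Gamma d^*+3\Gamma\eta d^*\le\lambda^{10}d^*/L.
\]
Combining this with~\eqref{Eq:Total}, \eqref{Eq:Mean} and~\eqref{Eq:Big}, we get $\kappa X\le(1+6/\lambda+\lambda^{-50})X/L$. This contradicts the choice of $\kappa$, as $X>0$.
\end{proof}

\subsection{Passing to small measures}

The next lemma is the shifting step of~\cite[Section~3.1]{KL}. We include a proof for completeness.

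\begin{lem}\label{Lem:Shift}
Let $h$ be Boolean with $0<\mu(h)\le1/2$. There is a Boolean $h'$ with $\mu(h')=2\mu(h)$, $\max_ib_i(h')\le2\max_ib_i(h)$ and $\ex(h')\le2\,\ex(h)$.
\end{lem}

\begin{proof}
View $h$ as a family $\A$ of subsets of $[n]$. The standard down-compressions preserve the measure and increase no influence~\cite{KKL}, so we may assume that $\A$ is a down-set. Then $2^nb_i(\A)=|\A|-2|\{S\in\A:i\in S\}|$.

Suppose that $\{n\}\in\A$. For $U\subseteq[n-1]$, call $S\in\A$ \emph{$U$-movable} if $n\in S$, $S\cap U=\emptyset$, and $S'=(S\setminus\{n\})\cup U$ is not in $\A$. Since $\mu(\A)\le1/2$, the set $\{n\}$ is $U$-movable for some $U$. Take a minimal $U$ for which some set is $U$-movable. It is nonempty, as $\A$ is a down-set. Replace every $U$-movable $S$ by $S'$.

We check that the new family is a down-set. Let $S$ be $U$-movable. For $i\in U$, the set $S'\setminus\{i\}$ is in $\A$ by the minimality of $U$, and it is not removed. For $i\in S'\setminus U$, the set $S'\setminus\{i\}=(S\setminus\{i\})'$ is either in $\A$ or is added. Finally, suppose that $S\cup\{i\}\in\A$ is not removed, for some $i\notin S$. If $i\notin U$, then $(S\cup\{i\})'\in\A$, so $S'\in\A$. If $i\in U$, then $S\cup\{i\}$ is not $(U\setminus\{i\})$-movable, so again $S'\in\A$. Both cases are impossible.

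By the formula for $b_i$, the operation increases neither $\partial\A$ nor any $b_i(\A)$ with $i<n$. Repeat it until no set contains $n$, and let $h'$ be the resulting family, viewed in $n-1$ dimensions. Then $b_i(h')\le2b_i(h)$ and $\partial h'\le2\partial h-2\mu(h)$, which gives the assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Central}]
Write $\mu=\mu(h)$. If $\mu\ge1/4$, then $\mu\log(1/\mu)\le2\min\{\mu,1-\mu\}$, and Proposition~\ref{Prop:Dense} gives the result. If $0<\mu<1/4$, apply Lemma~\ref{Lem:Shift} until the measure lies in $[1/4,1/2)$. This increases neither $\max_ib_i/\mu$ nor $\ex/\mu$, so the previous case applies.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:Proof}

\subsection{Approximation by a decision tree}

\begin{proof}[Proof of Theorem~\ref{Thm:Tree}]
Choose $L=K/\ln2+O(K^{1-\gamma})$ so that the coefficient in Lemma~\ref{Lem:Central} is at least $K+1$. Build a decision tree as follows. At a node $v$ with restriction $f_v$ and measure $\mu_v=\mu(f_v)$, query a coordinate $i(v)$ with $b_{i(v)}(f_v)>2^{-L}\mu_v$. If there is none, $v$ is a leaf, and it accepts if and only if $\mu_v\ge1/2$. Writing $|v|$ for the depth, \eqref{Eq:Split} gives
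\begin{equation}\label{Eq:Share}
\ex(f)=\sum_{v\text{ internal}}2^{-|v|}\Delta_{i(v)}(f_v)+\sum_{v\text{ leaf}}2^{-|v|}\ex(f_v).
\end{equation}
By Lemma~\ref{Lem:Central}, the tree errs with probability at most $\ex(f)/(K+1)$.

A uniformly random point of $f^{-1}(1)$ reaches $v$ with probability $\pi_v=2^{-|v|}\mu_v/\mu$. At an internal node, it then branches with probabilities $(1\pm m_v)/2$, where $m_v$ is as in~\eqref{Eq:Split}. By the chain rule, \eqref{Eq:Delta} and~\eqref{Eq:Share}, the entropy of its leaf is
\[
H=\sum_{v\text{ internal}}\pi_v\big(1-\phi(m_v)\big)\le2^{L+1}\ex(f)/\mu.
\]
Let $R=2^{L+1}K(K+1)=\exp(K+O(K^{1-\gamma}))$. By Markov's inequality, the leaves with $\pi_v<2^{-R}$ have total $\pi$-measure at most $H/R$. Make all of them reject. The error becomes at most
\[
\frac{\ex(f)}{K+1}+\frac{\mu H}{R}\le\frac{\ex(f)}{K}\le\frac{M\mu}{K}.
\]
At most $2^R$ accepting leaves remain, and each has $2^{-|v|}\ge\mu2^{-R}$. Replacing every maximal subtree without accepting leaves by a single rejecting leaf gives the bound on the depth.
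\end{proof}

\subsection{Approximation by a DNF}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Thm:Main}]
The accepting leaves of a decision tree form a DNF. So Theorem~\ref{Thm:Tree} gives the bound if $K$ is bounded, or if $\log(1/\eps)\le\sqrt K$. We may therefore assume that $K$ is large and $\eps<2^{-\sqrt K}$. Then $M<K2^{-\sqrt K}$ is small.

Let $A=f^{-1}(1)$, and let $Q$ be the sub-cube given by Theorem~\ref{Thm:Ellis}, of co-dimension $N$. In this proof $|\cdot|$ denotes measure. Put $B=Q\setminus A$, $D=A\setminus Q$ and $|B|+|D|=\delta\mu$, so that $\delta\le3M$. If $\delta\le\eps$, then $Q$ is the required DNF. Suppose that $\delta>\eps$.

We count edges as in~\cite{Ellis}, this time retaining the excesses of $B$ and $D$. The boundary of $B$ inside $Q$ is $\partial B-N|B|$, and each point of $D$ has at most one neighbor in $Q$. Hence
\begin{align*}
\partial A&\ge N(|Q|-|B|)+(\partial B-N|B|)+\partial D-2|D|\\
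&=N\mu+|B|\log\frac{|Q|}{|B|}+|D|\log\frac{|Q|}{|D|}-2|D|+\ex(B)+\ex(D).
\end{align*}
As $\mu/2\le|Q|\le(1+\delta)\mu$, it follows that
\[
\ex(A)\ge\delta\mu\big(\log(1/\delta)-5\big)+\ex(B)+\ex(D).
\]
The first term is increasing in $\delta$ for small $\delta$. Therefore
\[
\ex(B)+\ex(D)\le K'\eps\mu,\qquad K':=K-\log(1/\eps)+5.
\]
In particular $0\le K'\le K$.

Apply Theorem~\ref{Thm:Tree}, with parameter $K'+2$, to $D$ and to $B$, where $B$ is regarded as a subset of the cube $Q$. (Its excess there is $\ex(B)/|Q|$.) If $|B|\le\eps\mu/K$, use the trivial rejecting tree for $B$ instead. Take the union of the accepting leaves of the tree for $D$ and the rejecting leaves, inside $Q$, of the tree for $B$. This DNF approximates $f$ with error at most
\[
\frac{K'\eps\mu}{K'+2}+\frac{\eps\mu}{K}\le\eps\mu.
\]
Here $\ln R=K'+O(K^{1-\gamma})$. The tree for $B$ has depth at most $\log(2K/\eps)+R=R+O(K)$, since $K'\ge0$. After pruning as above, it has at most $2^R(R+O(K))$ leaves. Thus the size $s$ of the DNF satisfies $\log(2s)\le2R+O(\log K)$, as required.
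\end{proof}

\subsection{Approximation by a Junta}

For $u\ge0$, write $\Ent(u)=\E[u\log u]-\E[u]\log\E[u]$, and let $\Ent_j$ be the same quantity computed in the variable $x_j$ alone. We use two standard facts (see~\cite{Ledoux}). The first is the tensorization inequality $\Ent(u)\le\sum_j\E\,\Ent_j(u)$. The second is that a function on $\{-1,1\}$ with values $p^2$ and $p'^2$ has entropy at most
\begin{equation}\label{Eq:TwoPoint}
\min\Big\{\frac{p^2+p'^2}{2},\ \frac{(p-p')^2}{2\ln2}\Big\}.
\end{equation}
The first bound in~\eqref{Eq:TwoPoint} is just $\phi\le1$, and the second is the two-point logarithmic Sobolev inequality.

\begin{proof}[Proof of Theorem~\ref{Thm:Junta}]
Let $K=M/\eps$ and $\tau=e^{-8K-3}$. If $1-\mu\le\eps\mu$, the constant function $1$ will do. Otherwise $\log(1/\mu)\ge\log(1+\eps)\ge\eps$, so $M\le K\log(1/\mu)$. Order the coordinates so that $b_k(f)>\tau\mu$ exactly for $k\le t$. Then
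\[
t\le\frac{\partial f}{\tau\mu}\le e^{8K+3}(1+K)\log(1/\mu)\le21\,e^{9K}\log(1/\mu).
\]
Let $g_k=\E[f\mid x_1,\ldots,x_k]$. Put $d_t=g_t$, and $d_k=g_k-g_{k-1}$ for $k>t$. Then
\[
\sum_{k\ge t}\|d_k\|_2^2=\mu,\qquad V:=\sum_{k>t}\|d_k\|_2^2=\E[g_t(1-g_t)].
\]
Rounding $g_t$ gives a function of $t$ coordinates that $2V$-approximates $f$. We show that $2V\le\eps\mu$ by estimating $\sum_k\Ent(d_k^2)$ in two ways. Let $h_j$ be the random restriction of $f$ obtained by fixing $x_1,\ldots,x_{j-1}$. By~\eqref{Eq:Split}, $\sum_j\E\Delta_j(h_j)=\ex(f)$.

\medskip\noindent\emph{Upper estimate.} Fix $j$ and $x_1,\ldots,x_{j-1}$. Write $h=h_j$ and $b_j(h)=y\mu(h)$. The function $d_k^2$ can depend on $x_j$ only if $k>j$ or $k=t=j$. For these $k$, the restrictions of $d_k$ to $x_j=\pm1$ are the images of $h_{j\to\pm}$ under an orthogonal projection that does not depend on the sign. The projections for different $k$ are mutually orthogonal. Note that $\frac12\|h_{j\to+}-h_{j\to-}\|_2^2=b_j(h)$. By~\eqref{Eq:TwoPoint}, Bessel's inequality and~\eqref{Eq:Delta}, the conditional expectation of $\sum_k\Ent_j(d_k^2)$ is at most
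\[
\mu(h)\min\Big\{1,\frac y{\ln2}\Big\}\le\mu(h)\Big(y+\frac{y(1-y)}{\ln2}\Big)\le b_j(h)+\frac{\Delta_j(h)}{\ln2}.
\]
Averaging, summing over $j$ and tensorizing, we obtain
\begin{equation}\label{Eq:Upper}
\ln2\sum_{k\ge t}\Ent(d_k^2)\le\ln2\cdot\partial f+\ex(f)\le\mu\ln(1/\mu)+2\,\ex(f).
\end{equation}

\medskip\noindent\emph{Lower estimate.} We have $\|d_t\|_2^2\le\mu$, and $\|d_k\|_2^2\le b_k(f)\le\tau\mu$ for $k>t$. Hence
\begin{equation}\label{Eq:Lower}
\ln2\sum_{k\ge t}\Ent(d_k^2)\ge\mu\ln(1/\mu)+V\ln(1/\tau)-2\sum_{k\ge t}\E\big[d_k^2\ln(1/|d_k|)\big].
\end{equation}
For $k>t$, we have $g_{k-1}=\mu(h_k)$ and $|d_k|=|m|g_{k-1}$, with $m$ as in~\eqref{Eq:Split}. So by~\eqref{Eq:Delta},
\[
d_k^2\ln(g_{k-1}/|d_k|)\le g_{k-1}|m|(1-|m|)\le\Delta_k(h_k).
\]
Next, let $\chi(u)=u^2\ln u+\frac32u(1-u)$. It vanishes at $0$ and $1$, and $\chi''(u)=2\ln u$ is concave. Thus $\chi(u)-\frac12(\chi(u+d)+\chi(u-d))\ge d^2\ln(1/u)$, and telescoping gives
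\[
\sum_{k>t}\E[d_k^2\ln(1/g_{k-1})]\le\E\chi(g_t)=\tfrac32V-\E[d_t^2\ln(1/d_t)].
\]
Therefore the last sum in~\eqref{Eq:Lower} is at most $\ex(f)+\frac32V$. Comparing with~\eqref{Eq:Upper}, we get
\[
8KV=V\big(\ln(1/\tau)-3\big)\le4\,\ex(f)\le4M\mu,
\]
that is, $2V\le\eps\mu$.
\end{proof}

\section{Sharpness Example}\label{sec:Example}

As in~\cite{KL}, the example is built from the dual of the tribes function of Ben-Or and Linial~\cite{BL}. Let $w$ be large and $N=\lfloor2^w\ln2\rfloor$. Given $N$ disjoint blocks of $w$ variables, let $T(x)=1$ if and only if no block is identically $1$. Then
\[
\mu(T)=\tfrac12+O(2^{-w}),\qquad\partial T=Nw2^{-w}(1-2^{-w})^{N-1}=\tfrac12w\ln2+O(1).
\]
O'Donnell and Wimmer~\cite{OW} showed that functions of this kind are not well approximated by small DNF's. We need the error to be asymptotically $1/2$.

\begin{lem}\label{Lem:Tribes}
Every DNF $F$ of size at most $2^{2^w/w}$ satisfies $\Pr[F\ne T]\ge\frac12-O(1/w)$.
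\end{lem}

\begin{proof}
Deleting the terms of width larger than $2^w/w+w$ changes $F$ on a set of measure at most $2^{-w}$. So we may assume that there are no such terms.

Let $x$ be uniform on $T^{-1}(1)$. Independently, let $Y$ be distributed as the set of all-ones blocks of a uniform point of $T^{-1}(0)$. Setting the blocks of $Y$ to $1$ turns $x$ into a uniform point $x'$ of $T^{-1}(0)$. Each block lies in $Y$ with probability at most $3\cdot2^{-w}$. So if $x$ satisfies some term of $F$, then $x'$ satisfies that term with conditional probability $1-O(1/w)$. Hence
\[
\Pr[F=1\mid T=0]\ge\Pr[F=1\mid T=1]-O(1/w),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{Thm:Main}]
Since $s(M,\eps)\ge1$, we may assume that $K$ is large and that $K-\log(1/\eps)\ge2K^{2/3}$. Let
\[
w=\big\lfloor\big(K-\log(1/\eps)-K^{2/3}\big)/\ln2\big\rfloor\ge K^{2/3}.
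\]
For a dyadic rational $p\in(0,1)$, let $P$ be a disjoint union of sub-cubes, in new variables $u$, whose measures are the terms $2^{-k}$ of the binary expansion of $p$. Then $\partial P\le\sum k2^{-k}\le p(\log(1/p)+3)$. Define
\[
f(u,x)=\begin{cases}T(x)&u\in P,\\1&u\notin P.\end{cases}
\]
Its measure is $\mu=1-p(1-\mu(T))$. As $\eps\le1/2$, we can choose $p=\Theta(\eps)$ so that $p/(2\mu)$ lies between $(1+C/w)\eps$ and $(1+2C/w)\eps$, where $C$ is a large constant.

Apply Lemma~\ref{Lem:Tribes} for each fixed $u\in P$. Every DNF of size at most $2^{2^w/w}$ differs from $f$ with probability at least $p(\frac12-O(1/w))>\eps\mu$. On the other hand,
\begin{align*}
\ex(f)\le\partial f&=(1-\mu(T))\,\partial P+p\,\partial T\\
&\le\eps\mu\big(1+O(1/w)\big)\big(\log(1/\eps)+w\ln2+O(1)\big)\le K\eps\mu.
\end{align*}
So $f$ satisfies~\eqref{Eq:Hyp}, and
\[
\ln\log s(M,\eps)\ge w\ln2-\ln w=K-\log(1/\eps)-O(K^{2/3}).\qedhere
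\]
\end{proof}

Multiplying $f$ by the indicator of a sub-cube in further variables does not change $\ex(f)/\mu(f)$. Restricting an approximating DNF to that sub-cube does not increase its size or its relative error. Thus the same lower bound holds for functions of arbitrarily small measure.

\section{Open Problems}\label{sec:Open}

\noindent\textbf{The constant for Juntas.} We have not determined the best exponent in Theorem~\ref{Thm:Junta}. The results above place the optimal base of the exponential in $M/\eps$ between $e$ and $e^9$. A Junta must choose its coordinates non-adaptively, so the answer may differ from the one for DNF's.

\medskip\noindent\textbf{The second-order term.} We made no attempt to optimize $\gamma$. Can the error term in Theorem~\ref{Thm:Main} be replaced by $O(\log(2K))$?

\begin{thebibliography}{99}

\bibitem{BL} M. Ben-Or and N. Linial, Collective coin flipping, in \emph{Randomness and Computation}, Academic Press, 1990, 91--115.

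\bibitem{Ellis} D. Ellis, Almost isoperimetric subsets of the discrete cube, \emph{Combin. Probab. Comput.} 20 (2011); arXiv:1310.8179.

\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, On the structure of subsets of the discrete cube with small edge boundary, \emph{Discrete Analysis} (2018); arXiv:1612.06680.

\bibitem{FS} D. Falik and A. Samorodnitsky, Edge-isoperimetric inequalities and influences, \emph{Combin. Probab. Comput.} 16 (2007); arXiv:math/0512636.

\bibitem{FM} Y. Filmus and D. Minzer, On the proof of Friedgut's DNF conjecture, arXiv:2611.40054.

\bibitem{Friedgut} E. Friedgut, Boolean functions with low average sensitivity depend on few coordinates, \emph{Combinatorica} 18 (1998), 27--35.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{KK} J. Kahn and G. Kalai, Thresholds and expectation thresholds, \emph{Combin. Probab. Comput.} 16 (2007); arXiv:math/0603218.

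\bibitem{KKL} J. Kahn, G. Kalai and N. Linial, The influence of variables on Boolean functions, \emph{Proc. 29th FOCS} (1988), 68--80.

\bibitem{KeevashLong} P. Keevash and E. Long, A stability result for the cube edge isoperimetric inequality, \emph{J. Combin. Theory Ser. A} 155 (2018); arXiv:1703.10122.

\bibitem{KL} N. Keller and N. Lifshitz, Approximation of biased Boolean functions of small total influence by DNF's, arXiv:1703.10116.

\bibitem{Ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.

\bibitem{LM} C. Liu and B. Meng, Bounded relative boundary implies narrow DNF approximation, arXiv:2609.00240.

\bibitem{OSSS} R. O'Donnell, M. Saks, O. Schramm and R. Servedio, Every decision tree has an influential variable, \emph{Proc. 46th FOCS} (2005), 31--39.

\bibitem{OW} R. O'Donnell and K. Wimmer, Approximation by DNF: examples and counterexamples, \emph{Proc. 34th ICALP} (2007), 195--206.

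\bibitem{Rossignol} R. Rossignol, Threshold for monotone symmetric properties through a logarithmic Sobolev inequality, \emph{Ann. Probab.} 34 (2006), 1707--1725.

\bibitem{Talagrand} M. Talagrand, On Russo's approximate zero-one law, \emph{Ann. Probab.} 22 (1994), 1576--1587.

\end{thebibliography}

\end{document}
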